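\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newenvironment{roster}
 {\begin{enumerate}[font=\upshape,label=(\roman*)]}{\end{enumerate}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bI}{\mathtt i}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sG}{\mathsf G}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sK}{\mathsf K}
\newcommand{\sL}{\mathsf L}
\newcommand{\sM}{\mathsf M}
\newcommand{\sR}{\mathsf R}
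\newcommand{\sW}{\mathsf W}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\mat}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}

\begin{document}

\title{Lissajous 3-braids as squares of Christoffel words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kin, Nakamura and Ogawa classified the braids traced by three bodies
that chase one another along a Lissajous curve, and labelled each
conjugacy class by a level and a slope. We give a short proof of their
theorem. Such a braid is conjugate to the square of a Christoffel word
in two torsion elements of $\PGL_2(\Z)$. For the primitive types, three
substitutions turn this word into the alternating normal form of the
braid. The level and the slope come from the quotient and the remainder
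of a single Euclidean division.
\end{abstract}

\maketitle

\section{Introduction}

For coprime integers $m,n$, consider the {\it Lissajous curve of type $(m,n)$}
\[
L(t)=\sin(2\pi mt)+\bI\sin(2\pi nt)\qquad(t\in\R,\ \bI=\sqrt{-1}),
\]
and place on it three bodies
\[
z_j(t)=L\Bigl(t+\frac j3\Bigr)\qquad(j\in\Z/3\Z).
\]
After time $\frac13$ each body has taken the place of the next one.
If the bodies never collide, their motion over $0\le t\le\frac13$ is
therefore a loop of three-point subsets of $\C$. It defines a conjugacy
class $C\{m,n\}$, called a {\it Lissajous class}, in
\[
\cB_3=\langle\sigma_1,\sigma_2\mid
\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2,\
(\sigma_1\sigma_2)^3=1\rangle,
\]
the 3-strand braid group modulo its center.

E.~Kin, H.~Nakamura and H.~Ogawa \cite{KNO} listed these classes in two
ways, by the set of {\it primitive types}
\[
\cP_0=\left\{(m,n)\in\Z^2\ \left|\
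\begin{matrix}
\gcd(m,n)=1,\ \ m\equiv n\equiv1\bmod 3,\ \ m\not\equiv n\bmod 6,\\
mn<0,\ \ |m|<|n|\le 2|m|
\end{matrix}\right.\right\}
\]
and by the set of labels
\[
\cL=\Bigl\{\Bigl(N,\frac qp\Bigr)\in\N\times\Q_{\ge0}\ \Big|\
p\ge1,\ \gcd(p,q)=\gcd(p+q,6)=1\Bigr\}.
\]
A label $(N,\frac qp)$ encodes a braid as follows. Put $d=p+q$ and
\begin{equation}\label{exponents}
\chi_j=\fl{\frac{jq}{d}}-\fl{\frac{(j-1)q}{d}},\qquad
u_j=2N-1+2\chi_j\qquad(1\le j\le d),
\end{equation}
so that $\chi_1\cdots\chi_d$ is the Christoffel word of slope $\frac qp$
in the symbols $0,1$. With $\sR=\sigma_2$ and $\sL=\sigma_1^{-1}$, and
noting that $d$ is odd, set
\begin{equation}\label{W}
\sW_{(N,q/p)}=\sR^{u_1}\sL^{u_2}\cdots\sR^{u_d}\cdot
\sL^{u_1}\sR^{u_2}\cdots\sL^{u_d}.
\end{equation}
The aim of this note is a short proof of the main theorem of \cite{KNO}.

\begin{Theorem}[{\cite[Theorem 1.1]{KNO}}]\label{main}
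\leavevmode
\begin{roster}
\item The motion of type $(m,n)$ is collision-free if and only if
$3\nmid mn$ and $m^*\not\equiv n^*\bmod 6$. Here $m^*=\pm m$ and
$n^*=\pm n$ are chosen congruent to $1$ modulo $3$.
\item The map $(m,n)\mapsto C\{m,n\}$ is a bijection from $\cP_0$ onto
the set of all Lissajous classes.
\item For $(m,n)\in\cP_0$ there are unique integers $N\ge1$, $p\ge1$,
$q\ge0$ with
\begin{equation}\label{mn-pq}
|m|=p(3N-2)+q(3N+1),\qquad |n|=p(3N-1)+q(3N+2).
\end{equation}
The {\em level} $N$ and the {\em slope} $\xi=\frac qp$ form a label in
$\cL$, and $\sW_{(N,\xi)}$ represents $C\{m,n\}$.
\item The map $(m,n)\mapsto(N,\xi)$ is a bijection from $\cP_0$ onto $\cL$.
\end{roster}
\end{Theorem}

The only earlier proof we know is the original one. It follows the
motion on the shape sphere, passes to the subgroup of index two in
$\cB_3$, and extracts the level and the slope from a difference sequence
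by means of balanced words, Sturmian morphisms and palindromic
conjugates. We replace these steps by one formula. When
$m\equiv n\equiv1\bmod3$, the class $C\{m,n\}$ contains the square of the
Christoffel word formed from $|m-n|/3$ copies of an involution $\sJ$ and
$|m|$ copies of an element $\sG$ of order three, both in $\PGL_2(\Z)$.
The word \eqref{W} then results from a change of generators. No result
of \cite{KNO} is used. The only facts we quote are the classical
structure of $\cB_3$ and the conjugacy theorem for free products, both
stated in \S\ref{matrices}.

In \S\ref{crossings} we read off the crossings of the motion and obtain
the formula just mentioned (Proposition \ref{formula}). In
\S\ref{levelslope} we reduce to primitive types, change generators, and
conclude the proof. The ingredients that come from earlier work are
identified in \S\ref{note}.

\section{Crossings of the three bodies}\label{crossings}

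\subsection{Collisions}

\begin{Lemma}\label{collision}
The motion of type $(m,n)$ is collision-free if and only if $3\nmid mn$
and $m-n$ is odd.
\end{Lemma}

\begin{proof}
We have $z_{j+1}(t)-z_{j-1}(t)=D(t+\frac j3)$, where
\[
D(t)=2\sin\tfrac{2\pi m}{3}\,\cos(2\pi mt)
+2\bI\sin\tfrac{2\pi n}{3}\,\cos(2\pi nt).
\]
So a collision is a zero of $D$. If $3\mid m$, then $t=\frac1{4n}$ is a
zero, and similarly if $3\mid n$. If $3\nmid mn$, then $D(t)=0$ exactly
when $4mt$ and $4nt$ are odd integers. This forces $m\equiv n\bmod2$,
since $n(4mt)=m(4nt)$. Conversely, if $m\equiv n\bmod 2$, then both are
odd and $D(\frac14)=0$.
\end{proof}

Call a type $(m,n)$ {\it normalized} if $m\equiv n\equiv1\bmod3$ and
$\ell:=(m-n)/3$ is odd. In that case $\gcd(\ell,m)=1$. By Lemma
\ref{collision}, the collision-free types are those obtained from
normalized ones by changing the signs of $m$ and $n$.

\subsection{Braids as matrices}\label{matrices}
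We let $\sigma_i$ exchange the $i$-th and $(i+1)$-st points from the left
by a counterclockwise half turn. Recall (see \cite[Appendix A]{KT}) that
\[
\sigma_1\mapsto\mat10{-1}1,\qquad\sigma_2\mapsto\mat1101
\]
identifies $\cB_3$ with $\PSL_2(\Z)$, and that this group is the free
product of the cyclic groups generated by $\sA=\sigma_1\sigma_2\sigma_1$,
of order $2$, and $\sB=\sigma_1\sigma_2$, of order $3$. In a free
product, conjugate cyclically reduced words of length at least two are
cyclic permutations of each other \cite[Chap.~IV, Theorem 1.4]{LS}. As
$\sL=\sA\sB$ and $\sR=\sA\sB^2$, this gives the following well-known fact
(cf.\ \cite{Mu}):
\begin{equation}\label{cyclic}
\text{\it conjugate positive words in $\sL,\sR$ differ by a cyclic permutation.}
\end{equation}

We shall compute in $\PGL_2(\Z)$, where conjugacy is denoted by $\sim$,
with the elements
\[
\sA=\mat01{-1}0,\qquad \sG=\sigma_1\sA=\mat01{-1}{-1},\qquad
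\sJ=\mat100{-1},\qquad \sK=\mat0110 .
\]
Matrices are taken up to sign, so $\sA,\sJ,\sK$ are involutions. They satisfy
\[
\sA\sigma_1\sA=\sigma_2,\qquad \sJ\sigma_i\sJ=\sigma_i^{-1},\qquad
\sJ\sG\sJ=\sigma_1^{-1}\sA,\qquad \sK\sL\sK=\sR .
\]
Complex conjugation reverses every crossing of a motion, and so
conjugates its braid by $\sJ$. Rotations of $\C$ do not affect the
conjugacy class. Hence {\it the reflection of a motion in any line has a
$\sim$-equivalent braid}. For the braids that concern us, nothing is
lost by working up to $\sim$.

\begin{Lemma}\label{square}
If $\sM\in\PGL_2(\Z)$ has determinant $-1$, then the $\sim$-class of
$\sM^2$ is a single conjugacy class of $\cB_3$.
\end{Lemma}

\begin{proof}
The elements $X$ and $X\sM$ conjugate $\sM^2$ to the same element, and
one of them has determinant $1$.
\end{proof}

\subsection{Christoffel words}
For integers $a\ge1$, $b\ge0$ and elements $x,y$ of a group, put
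\[
w_{a,b}(x,y)=\prod_{j=1}^{a}x\,y^{\fl{jb/a}-\fl{(j-1)b/a}},
\]
the factors being written from left to right. For coprime $a,b$ this is
the Christoffel word with $a$ letters $x$ and $b$ letters $y$. The next
lemma is classical (cf.\ \cite{BLRS}), and we include its proof.

\begin{Lemma}\label{words}
\leavevmode
\begin{roster}
\item $w_{a,a+b}(x,y)=w_{a,b}(xy,y)$.
\item $w_{a+b,b}(x,y)=w_{a,b}(x,xy)$.
\item If $a$ is odd and prime to $b$, then the $a$-periodic sequence
$\fl{\frac{jb}a+\frac12}-\fl{\frac{(j-1)b}a+\frac12}$ is a shift of the
sequence $\fl{\frac{jb}a}-\fl{\frac{(j-1)b}a}$.
\end{roster}
\end{Lemma}

\begin{proof}
(i) Replacing $b$ by $a+b$ raises each exponent by $1$.

(ii) In $w_{a,b}(x,y)$ the $k$-th letter $y$ has exactly
$\lceil ka/b\rceil$ letters $x$ on its left. Thus both sides are words
with $a+b$ letters $x$ and $b$ letters $y$ in which the $k$-th $y$ has
$\lceil ka/b\rceil+k$ letters $x$ on its left.

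(iii) Choose $h$ with $hb\equiv\frac{a-1}2\bmod a$. Then
$\fl{\frac{jb}a+\frac12}=\fl{\frac{jb+(a-1)/2}a}$ differs from
$\fl{\frac{(j+h)b}a}$ by a constant.
\end{proof}

\subsection{Computing the Lissajous class}

\begin{Lemma}[Crossing word]\label{crossingword}
For a normalized type $(m,n)$, the class $C\{m,n\}$ contains
\begin{equation}\label{signs}
\prod_{k=1}^{2|m|}\sigma_1^{\eps_k}\sA,\qquad\text{where}\quad
\eps_k=\sgn\sin\Bigl(\bigl(k-\tfrac12\bigr)\pi\frac{\ell}{m}\Bigr).
\end{equation}
\end{Lemma}

\begin{proof}
Put $\theta_j=2\pi(mt+\frac j3)$ and $\varphi_j=2\pi(nt+\frac j3)$.
Since $m\equiv n\equiv1\bmod 3$,
\[
z_j=\sin\theta_j+\bI\sin\varphi_j,\qquad
z_{j+1}-z_{j-1}=\sqrt3\,(\cos\theta_j+\bI\cos\varphi_j).
\]
Project to the real axis. The bodies $z_{j\pm1}$ cross when
$\cos\theta_j=0$. So the crossings in $[0,\frac13]$ occur, one at a time,
at
\[
t_k=\frac{k-\frac12}{6|m|}\qquad(1\le k\le2|m|).
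\]
At such a time the third body $z_j$ has real part $\sin\theta_j=\pm1$.
The crossing is of the form $\sigma_1^{\pm1}$ if this value is $1$, and
$\sigma_2^{\pm1}$ if it is $-1$. The two cases alternate, because
$\theta_{j+\sgn m}(t_{k+1})\equiv\theta_j(t_k)+\pi\bmod2\pi$.

The exponent is the sense of rotation of $z_{j+1}-z_{j-1}=X+\bI Y$, that
is, the sign of $X\dot Y-Y\dot X$. Where $\cos\theta_j=0$, this quantity
equals
\[
6\pi m\sin\theta_j\cos\varphi_j=6\pi m\sin(\theta_j-\varphi_j)
=6\pi m\sin(6\pi\ell t),
\]
and at $t=t_k$ its sign is $\eps_k$. Hence the braid is
$\sigma_1^{\eps_1}\sigma_2^{\eps_2}\cdots\sigma_2^{\eps_{2|m|}}$ or its
conjugate by $\sA$. Substituting $\sigma_2=\sA\sigma_1\sA$ gives
\eqref{signs}.
\end{proof}

\begin{Proposition}[Square formula]\label{formula}
For a normalized type $(m,n)$, the class $C\{m,n\}$ is the $\sim$-class of
\[
w_{|\ell|,|m|}(\sJ,\sG)^2 .
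\]
Moreover $C\{\pm m,\pm n\}=C\{n,m\}=C\{m,n\}$ for all choices of signs.
\end{Proposition}

\begin{proof}
Put $a=|\ell|$ and $b=|m|$. Reversing all the $\eps_k$ conjugates
\eqref{signs} by $\sJ$, so we may take
$\eps_k=\sgn\sin((k-\frac12)\pi a/b)$. Then $\eps_k=(-1)^{j-1}$ whenever
$j-1<(k-\frac12)a/b<j$. As $a$ is odd, $\frac{jb}a+\frac12$ is never an
integer, and the number of such $k$ is
\[
c_j=\fl{\frac{jb}a+\frac12}-\fl{\frac{(j-1)b}a+\frac12}
\qquad(1\le j\le2a).
\]
A factor of \eqref{signs} is $\sG$ if $\eps_k=1$, and $\sJ\sG\sJ$ if
$\eps_k=-1$. Since $c_{j+a}=c_j$, the product is
\[
\sG^{c_1}(\sJ\sG^{c_2}\sJ)\,\sG^{c_3}\cdots(\sJ\sG^{c_{2a}}\sJ)
\ \sim\ \Bigl(\prod_{j=1}^a\sJ\sG^{c_j}\Bigr)^2
\ \sim\ w_{a,b}(\sJ,\sG)^2,
\]
where the last step is Lemma \ref{words}(iii). The determinant of
$w_{a,b}(\sJ,\sG)$ is $(-1)^a=-1$, so Lemma \ref{square} gives the first
assertion. The second follows from it, because changing the sign of $m$
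or of $n$, or exchanging $m$ and $n$, reflects the motion in a line.
\end{proof}

\section{Level and slope}\label{levelslope}

\subsection{Reduction to primitive types}
Note that $\cP_0$ is the set of normalized types with $-2\le n/m<-1$.

\begin{Lemma}\label{reduction}
Every Lissajous class contains the braid of a type in $\cP_0$.
\end{Lemma}

\begin{proof}
By Proposition \ref{formula}, the class is $C\{m,n\}$ for some normalized
type. Choose one with $|m|$ minimal. Take $\ell'\in\pm\ell+2m\Z$ with
$0\le\ell'/m\le1$, and put $n'=m-3\ell'$. As $\ell'$ is odd and prime to
$m$, the type $(m,n')$ is normalized, and $-2\le n'/m\le1$.

Replacing $\ell$ by $-\ell$ or by $\ell+2m$ reverses every sign in
\eqref{signs}, which preserves the $\sim$-class. Proposition
\ref{formula} now gives $C\{m,n\}=C\{m,n'\}=C\{n',m\}$. Thus
$|n'|\ge|m|$ by minimality, and $|n'|\ne|m|$ because $m-n'$ is odd. It
follows that $-2\le n'/m<-1$.
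\end{proof}

\subsection{One Euclidean division}
For $(m,n)\in\cP_0$ we have $3|\ell|=|m|+|n|$. In terms of the integers
$d=|n|-|m|$ and $s=|m|-|\ell|$, it follows that
\begin{equation}\label{ds}
|\ell|=d+2s,\qquad |m|=d+3s,\qquad |n|=2d+3s .
\end{equation}

\begin{Lemma}\label{labels}
For $(m,n)\in\cP_0$, the equations \eqref{mn-pq} have a unique solution
in integers $N\ge1$, $p\ge1$, $q\ge0$, and $(m,n)\mapsto(N,\frac qp)$ is
a bijection $\cP_0\to\cL$.
\end{Lemma}

\begin{proof}
By \eqref{ds}, the inequalities $|m|<|n|\le2|m|$ say that $d\ge1$ and
$s\ge0$. Also $\gcd(m,n)=\gcd(d,3s)$ and $m-n\equiv d\bmod2$. So $(d,s)$
satisfies
\begin{equation}\label{pairs}
d\ge1,\qquad s\ge0,\qquad\gcd(d,s)=\gcd(d,6)=1 .
\end{equation}
Conversely, given \eqref{pairs}, exactly one of the pairs
$\pm(d+3s,\,-2d-3s)$ is congruent to $(1,1)$ modulo $3$, and it lies in
$\cP_0$. Thus $\cP_0$ is in bijection with the pairs \eqref{pairs}.

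The equations \eqref{mn-pq} are equivalent to
\begin{equation}\label{division}
d=p+q,\qquad s=(N-1)\,d+q .
\end{equation}
With $p\ge1$ and $q\ge0$, they say that $N-1$ and $q$ are the quotient
and the remainder of $s$ divided by $d$. Since $\gcd(p,q)=\gcd(d,s)$,
this matches the pairs \eqref{pairs} bijectively with $\cL$.
\end{proof}

\subsection{The alternating word}

\begin{Proposition}\label{normalform}
If $(m,n)\in\cP_0$ has label $(N,\xi)$, then $\sW_{(N,\xi)}\in C\{m,n\}$.
\end{Proposition}

\begin{proof}
Use \eqref{ds}, and apply Lemma \ref{words}(i) once and Lemma
\ref{words}(ii) twice:
\[
w_{|\ell|,|m|}(\sJ,\sG)=w_{d+2s,\,d+3s}(\sJ,\sG)
=w_{d+2s,\,s}(\sJ\sG,\sG)=w_{d,s}\bigl(\sJ\sG,(\sJ\sG)^2\sG\bigr).
\]
The new generators are
\[
\sJ\sG=\mat0111=\sL\sK,\qquad(\sJ\sG)^2\sG=\mat1021=\sL^2 .
\]
By \eqref{division}, the exponents in $w_{d,s}$ are
$\fl{js/d}-\fl{(j-1)s/d}=N-1+\chi_j=(u_j-1)/2$. Therefore
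\begin{equation}\label{M}
w_{|\ell|,|m|}(\sJ,\sG)=\prod_{j=1}^d\sL\sK\sL^{u_j-1}
\ \sim\ \prod_{j=1}^d\sK\sL^{u_j}=:\sM .
\end{equation}
Since $\sK\sL^u\sK\sL^v=\sR^u\sL^v$ and $d$ is odd, we have
$\sM^2=\sW_{(N,\xi)}$. Proposition \ref{formula} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The integer $m^*-n^*$ is a multiple of $3$ with the parity of $m-n$, so
(i) is Lemma \ref{collision}. Lemma \ref{labels} and Proposition
\ref{normalform} give (iii) and (iv). The map in (ii) is surjective by
Lemma \ref{reduction}.

For injectivity, read $\sW_{(N,\xi)}$ as a cyclic word in $\sL,\sR$. It
has $2d$ maximal blocks of equal letters, and its length is
$2\sum_j u_j=2(d+2s)$. By \eqref{cyclic}, both numbers depend only on the
class $C\{m,n\}$. So the class determines $(d,s)$, and hence $(m,n)$.
\end{proof}

\begin{Remark}[Palindromic representative]
The representative given in \cite[Lemma 3.6, Proposition 4.11]{KNO} is a
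palindromic variant of \eqref{W}, and it too follows from \eqref{M}. A
cyclic shift of $(\chi_j)$ replaces $\sM$ by a conjugate, so any shift
yields a representative of $C\{m,n\}$. By Lemma \ref{words}(iii), one
such shift is
\[
\chi'_j=\rho(j)-\rho(j-1),\qquad\text{where}\quad
\rho(j)=\fl{\frac{jq}d+\frac12}.
\]
It is a palindrome, since $\rho(d-j)=q-\rho(j)$. The frieze symbols of
\cite{KNO} are $\mathsf d=\sR\sA$, $\mathsf b=\sA\sR$,
$\mathsf p=\sA\sL$, $\mathsf q=\sL\sA$, and they satisfy
\[
(\mathsf{db})^{r-1}\mathsf d=\sR^{2r-1}\sA,\qquad
(\mathsf{pq})^{r-1}\mathsf p=\sA\sL^{2r-1}.
\]
So with $\chi'$ in place of $\chi$, the word \eqref{W} is the alternating
product of blocks of these two kinds, where $r$ runs twice through
$N+\chi'_1,\dots,N+\chi'_d$. This is the frieze pattern of \cite{KNO} for
$m>0$. Its conjugate by $\sA$ is the one for $m<0$.
\end{Remark}

\begin{Remark}[Dilatation]
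As $\sK\sL^u=\mat u110$, the element $\sM$ of \eqref{M} is a product of
continued fraction matrices. This product has determinant $-1$ and trace
$\tau\ge1$, so its square has trace $\tau^2+2$. Every Lissajous class is
therefore pseudo-Anosov, with dilatation
$\frac14(\tau+\sqrt{\tau^2+4}\,)^2$. The comparison of dilatations in
\cite[Theorem 1.2]{KNO} is derived there from the word \eqref{W}, and we
do not repeat it.
\end{Remark}

\begin{Example}
For $(m,n)=(-11,16)$ we find $(d,s)=(5,2)$, so $N=1$ and $\xi=\frac23$.
Then $(u_j)=(1,1,3,1,3)$ and
\[
\sW_{(1,2/3)}=\sR\sL\sR^3\sL\sR^3\cdot\sL\sR\sL^3\sR\sL^3 .
\]
Here $\tau=39$. The trace $39^2+2=1523$ agrees with that of the matrix
$\mat{586}{-741}{-741}{937}$ obtained for this type in \cite[\S4]{KNO}.
\end{Example}

\subsection{Note on earlier work}\label{note}
The statement of Theorem \ref{main}, the notions of level and slope, and
the word \eqref{W} are due to Kin, Nakamura and Ogawa. The descent in
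Lemma \ref{reduction} is that of \cite[Lemma 4.1]{KNO}. It is shortened
here by applying it to $\sim$-classes instead of individual words. The
paper \cite{KNO} also announces sequels on syzygy sequences and on
arbitrary phases, which we have not seen.

Lissajous braids on any number of strands close up to the Lissajous-toric
knots studied by Lamm \cite{La} and by Soret and Ville \cite{SV11,SV20}.
Soret and Ville computed these braids from the crossings of a coordinate
projection. Lemma \ref{crossingword} is a three-strand version of their
computation, and an equivalent sign sequence appears in
\cite[Proposition 2.5]{KNO}. The exchange of the two frequencies, and the
mirror symmetry present when they have opposite parity, are observed in
\cite{La} and \cite{SV20}. That mirror symmetry is the geometric reason
why our braid has a square root of determinant $-1$. The evaluation of
Christoffel words on matrices goes back to Cohn's work on Markoff forms
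\cite{Co}.

What we add is the identification of the square root with the Christoffel
word $w_{|\ell|,|m|}(\sJ,\sG)$, and the resulting derivation of the level,
the slope and the word \eqref{W} by substitution.

\end{document}
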